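# Parikh Automata and Population Protocols on Ordered Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study population protocols whose agents are linearly ordered, and we determine their expressive power. First we prove an exchange property for such protocols. Building on it, we show that a language is decided by a protocol if and only if both the language and its complement are recognized by partially ordered Parikh automata. Furthermore, we give a machine-independent characterization, which yields an algorithm that tests whether a regular language is decided by a protocol.

**Keywords:** Parikh automata, population protocols, semi-linear sets.

## 1 Introduction

Population protocols [AAD+06] model distributed systems made of many anonymous finite-state agents. The agents meet in pairs, update their states, and must reach a lasting consensus on a property of their inputs. A central theorem of the area, due to Angluin, Aspnes, Eisenstat and Ruppert [AAER07], says that the properties computable in this way are exactly the semi-linear ones. Several extensions weaken anonymity, for example by letting agents store identifiers [GR09] or test data values for equality [BL23].

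Blondin, Cadilhac, Courchesne, Guillou, Mascle and Vialard [BCC+26] recently introduced protocols on *ordered* agents, where a transition may depend on which of the two agents comes first. The input is then a word, and the languages decided by such protocols form the class $\mathsf{PP}[<]$. They show that the immediate observation fragment, in which an interaction changes only one agent, captures the class $\mathsf{DA}$ of regular languages. For the full model they consider Parikh automata [KR03] whose only cycles are self-loops, called *partially ordered*. To our knowledge, the expressive power of $\mathsf{PP}[<]$ itself, that is, the ordered counterpart of the semi-linearity theorem, has remained open.

Two examples illustrate the question. The property that there is a middle agent and that it holds the letter $a$ is expressed by
$$\{uav \mid |u|=|v|\}.$$
Both this property and its negation can be certified by cutting the word at a few places and counting letters in the pieces. Now consider producers $p$ and consumers $c$, and the language
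$$\{w\in\{p,c\}^+ \mid |u|_c\le |u|_p \text{ for every prefix } u \text{ of } w\}.$$
Here only the negation has such a certificate. Still, one might hope to decide the language by matching every consumer with an earlier producer.

We show that certificates on both sides are necessary and sufficient. Writing $\mathsf{poPA}$ for the languages of partially ordered Parikh automata, we prove
$$\mathsf{PP}[<]\;=\;\mathsf{poPA}\cap\mathsf{co\text{-}poPA}.$$
Hence the first language above is decided by a protocol and the second is not. We also show that a language is in $\mathsf{PP}[<]$ exactly if it is semi-linear on every set $a_1^*\cdots a_r^*$ and, in each word, only boundedly many swaps of adjacent letters affect membership. Our contribution is the upper bound. The candidate class comes from [BCC+26], and we include the construction of protocols from automata for completeness, without claiming novelty for it.

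Parts of the proof resemble two ideas in the work of Grobler, Sabellek and Siebertz [GSS23] on Parikh automata on infinite words. They compare accepting situations by Dickson's lemma, so that their difference is a piece that can be repeated. They also use an *exchange property*, which goes back to [CFM11]: a repeatable piece can be moved elsewhere in the input without affecting acceptance. For protocols, the difference of two comparable runs is a finite set of additional agents. Comparing runs in this way is familiar from [AAER07]. The new difficulty is to move these agents, because their interactions depend on their positions.

We overcome it by using that a correct protocol must recover from every beginning of a run. We choose a beginning that can absorb additional agents wherever they may later be needed. The sensitivity theorem [Hua19] and a piercing theorem for unions of intervals [GL70, Alo98] then turn this local property into a global description.

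## 2 Preliminaries

This section fixes notation and states the known results that we use.

### 2.1 Words and Languages

We write $u\preceq v$ if $u$ is a scattered subword of $v$, and $\Psi(w)\in\mathbb N^\Sigma$ for the vector of letter counts of $w$. By Higman's lemma [Hig52], every set of words has finitely many $\preceq$-minimal elements. Hence there is no infinite strictly descending chain of subword-closed sets of words, or of tuples of words. Every subword-closed set is a finite union of products of sets of the forms $\{a,\varepsilon\}$ and $A^*$ [ACBJ04].

For $L\subseteq\Sigma^+$, let $\chi:\Sigma^*\to\{0,1\}$ be its characteristic function. A position $i$ of $w$ is *critical* if swapping the letters at $i$ and $i+1$ changes $\chi$. We say that $L$ has *bounded sensitivity* if some constant bounds the number of critical positions of every word.

### 2.2 Semi-linear Sets and Parikh Automata

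A subset of $\mathbb N^d$ is *semi-linear* if it is a finite union of sets $\mathbf b+\mathbb N\mathbf p_1+\dots+\mathbb N\mathbf p_\ell$. Equivalently, it is definable in Presburger arithmetic [GS66]. We say that $L$ has *semi-linear slices* if $\{\mathbf x\mid a_1^{x_1}\cdots a_r^{x_r}\in L\}$ is semi-linear for all letters $a_1,\dots,a_r$, not necessarily distinct.

A *Parikh automaton* is a finite automaton whose transitions carry vectors from $\mathbb N^d$, together with a semi-linear set. A run is accepting if it ends in an accepting state and the sum of its vectors lies in this set. The automaton is *partially ordered* (a poPA) if every cycle stays in a single state.

**Observation 2.1.** *A language is recognized by a poPA if and only if it has the form $\{u_1\cdots u_N\mid(\Psi(u_1),\dots,\Psi(u_N))\in C\}$ for some $N$ and some semi-linear set $C$.*

Indeed, a run of a poPA changes its state boundedly often, and the vectors that it can collect on the loops of one state depend in a Presburger-definable way on the letter counts. Conversely, a chain of $N$ states can guess the factors. We may always increase $N$ by adding factors that are required to be empty.

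### 2.3 Population Protocols

A *protocol* is a tuple $\mathcal P=(Q,\Sigma,\Delta,o)$ with a finite set of states $Q\supseteq\Sigma$, transitions $\Delta\subseteq Q^2\times Q^2$, and an output map $o:Q\to\{0,1\}$. A *configuration* is a word over $Q$, and its positions are the *agents*. A transition $(p,q,p',q')$ allows the step
$$x\,p\,y\,q\,z\;\to\;x\,p'\,y\,q'\,z .$$
A transition that ignores the order is represented by two transitions. Note that a run remains a run when idle agents are inserted anywhere.

A configuration is *$b$-stable* if every configuration reachable from it contains only states with output $b$. The protocol *decides* $L$ if, for every $w\in\Sigma^+$, every configuration reachable from $w$ can reach a $\chi(w)$-stable one. This is equivalent to the usual definition by fair executions. In particular, if $w$ reaches a $b$-stable configuration, then $\chi(w)=b$.

The $b$-stable configurations form a subword-closed set. Writing it as a union of products gives the following.

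**Observation 2.2.** *For every protocol there is a number $k$ such that each $b$-stable configuration can be cut into at most $k$ factors, its* blocks*, with the following property. If we insert into the blocks any number of states, each occurring at least twice in its block, the configuration remains $b$-stable.*

We also need protocols for changing inputs.

**Theorem 2.3** (stabilizing inputs [AAC+05, AAER07]). *For every semi-linear $C\subseteq\mathbb N^\Gamma$ there is an order-independent protocol with the following property. Each of at least two agents starts in a fixed state and has a field with a value in $\Gamma$, which transitions read but do not change. After any finite sequence of transitions and external changes of fields, a $b$-stable configuration is reachable, where $b=1$ if and only if the vector counting the current field values is in $C$.*

### 2.4 Boolean Functions and Intervals

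Let $F$ be a Boolean function on the subsets of a finite set. Its *degree* $\deg(F)$ is the largest size of a set $T$ whose coefficient $\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}F(T')$ is non-zero. Its *block sensitivity* $\mathrm{bs}(F)$ is the largest number of disjoint sets of variables such that, at some common argument, flipping any one of the sets changes $F$. Its *sensitivity* $\mathrm s(F)$ is defined in the same way with singletons.

**Theorem 2.4** ([Hua19, NS94]). *We have $\deg(F)\le \mathrm s(F)^2$ and $\mathrm{bs}(F)\le 2\deg(F)^2$.*

**Theorem 2.5** ([Alo98]). *Consider a finite family of sets, each a union of at most $d$ closed intervals of the real line. If it has no $\nu+1$ pairwise disjoint members, then some set of at most $2d^2\nu$ points meets all members.*

### 2.5 Limit Words

To avoid passing to subsequences repeatedly, we fix a non-principal ultrafilter on $\mathbb N$. A *limit word* is a sequence of ordinary words. Limit numbers, positions, configurations and runs are defined likewise. A statement about such objects holds if it holds for almost all indices. A limit number is *finite* if it equals an ordinary number, and *infinite* otherwise. The phrases "finitely many" and "infinitely many" are used in this sense. A protocol that decides $L$ also does so on limit words, by runs that may have infinite length.

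Let $A\ne\varnothing$. A limit word over $A$ is *$A$-deep* if it contains every ordinary word over $A$ as a subword. A *core* of an $A$-deep word $Z$ is a factor such that the parts of $Z$ to its left and to its right are not $A$-deep.

**Lemma 2.6.**

1. *Every limit word is a concatenation of finitely many letters and deep words.*
2. *Every core $M$ of an $A$-deep word $Z$ is $A$-deep. For ordinary $x,y\in A^*$ we can write $M=M'NM''$, where $x\preceq M'$, $y\preceq M''$, and $N$ is a core of $Z$.*

*Proof.* For (1), we use induction on the set $A$ of letters occurring in a non-empty limit word. If the word is not $A$-deep, it avoids some ordinary subword $a_1\cdots a_n$ over $A$. A greedy embedding writes it as $u_1a_1\cdots u_{i-1}a_{i-1}u_i$, where $u_j$ does not contain $a_j$. The induction hypothesis applies to each $u_j$.

For (2), note that $u\not\preceq X$ and $v\not\preceq Y$ imply $uv\not\preceq XY$. So a concatenation of words that are not $A$-deep is not $A$-deep, and hence $M$ is $A$-deep. Take the shortest prefix $M'$ of $M$ containing $x$ and the shortest suffix $M''$ containing $y$. They do not overlap, and neither is $A$-deep. ∎

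## 3 An Exchange Property for Population Protocols

In this section we fix an arbitrary protocol, which need not decide any language. We first move to a configuration from which every finite situation can be recreated. We then use it to absorb additional agents at places of our choice. Finally, we iterate this construction to obtain the exchange property.

### 3.1 Preparation

A *layout* of a limit configuration is a factorization into finitely many *single agents* and *holes*. Each hole is $A$-deep for some $A\subseteq\Sigma$, and its agents have not yet taken part in any transition. Whenever we pass to a new layout, it refines the previous one.

Fix a configuration with a layout. We call its holes $Z_1,\dots,Z_r$ the *cells*. The agents of $Z_j$ get the color $j$ and all other agents get the color $0$. Colors never change, and we regard them as part of the state.

A *stage* consists of a configuration reached by finitely many transitions and, for each $j$, a core $M_j$ of $Z_j$ whose agents took part in none of them. A stage $S'$ *follows* a stage $S$ if it is reached from $S$ by finitely many transitions and its cores lie in those of $S$.

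A *pattern* is a tuple $(\eta_0,\dots,\eta_r)$ of ordinary words of colored states. It *occurs* in a stage if each $\eta_j$ is a subword of the part between $M_j$ and $M_{j+1}$. Here $\eta_0$ refers to the part before $M_1$ and $\eta_r$ to the part after $M_r$.

The patterns that occur in stages following $S$ form a subword-closed set, and this set can only shrink when we pass to a following stage. We fix a stage $S$ for which it is minimal. Then:

> **(R)** If $S'$ follows $S$, then every pattern that occurs in $S$ also occurs in some stage following $S'$.

We choose a layout of $S$ in which the cores $M_j$ are holes. By Lemma 2.6, the rest of each cell splits into single agents and further holes, which we call left and right *side holes*. The single agents and holes of this layout are the *items*.

### 3.2 Absorbing Additional Agents

An *instance* is an ordinary configuration obtained from $S$ by replacing each hole with an ordinary word over its alphabet. Every agent remembers its item. A *table* is an instance together with a target state for each agent, so it is a word of triples (item, start state, target state). A word of agents with start and target states is *valid* if the word of target states is reachable from the word of start states. A *record* is a valid table.

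A *period* is a pair of records $v\preceq v'$ with a fixed occurrence of $v$ in $v'$. The remaining agents of $v'$ are its *extra agents*. They all belong to holes, so their start states are input letters. According to its item, each is a *core agent* or a left or right *side agent* of some cell.

A table is *pointed* if a *gap* is distinguished in the word that replaces each core, either between two letters or at an end. Let $E$ be a finite collection of extra agents, possibly from several periods. A pointed record $G$ *offers* $E$ if the side agents of $E$ can be inserted into $G$ so that the following holds:

> For every order in which the core agents of $E$ are inserted at the gaps of their cells, the resulting word is valid.

Here a left side agent of cell $j$ must be attached directly in front of the $j$-th gap, or directly in front of an agent of color $j$ to the left of that gap. The symmetric rule applies on the right. We keep these attachments when $G$ is copied into a longer word.

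**Lemma 3.1.** *For every finite list of periods there is a pointed record that, for each sublist, offers the collection of all extra agents of that sublist.*

*Proof.* We first define a composition $v\triangleright G$ of a pointed record $v$ with a pointed table $G$.

Removing the core agents from the start word of $G$ leaves a pattern $\eta$, and $\eta$ occurs in $S$. Embed $v$ into $S$ item by item. By Lemma 2.6 we can do this so that each gap of $v$ contains a core of its cell. Executing a run that witnesses the validity of $v$ yields a stage $S'$ following $S$. By (R), a further finite run, the *return run*, leads to a stage $S''$ in which $\eta$ occurs.

Collect the single agents of $S$, the agents of $v$, and the agents in the return run or in the occurrence of $\eta$. They form an instance. The cores of $S''$ determine gaps in this instance, and these lie inside the gaps of $v$. Insert the core agents of $G$ at these gaps. Together with the occurrence of $\eta$, they form a copy of $G$. Give the agents of the copy their targets from $G$, and give all other agents their states in $S''$ as targets. With the gaps of the copy, this is the pointed table $v\triangleright G$. It has the following property.

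> **(C)** Suppose that inserting agents turns $v$ into a valid word, and that inserting agents or deleting core agents turns $G$ into a valid word. Make both modifications in $v\triangleright G$, placing each inserted agent correctly relative to $v$ or to the copy of $G$, respectively. Then the result is valid.

To see this, execute the run for the modified $v$, then the return run, and then the run for the modified $G$.

By (C), if $G_1$ offers $E_1$ and $G_2$ offers $E_2$, then $G_1\triangleright G_2$ offers $E_1$ and $E_2$ together. Every pointed record offers the empty collection. Hence it suffices to treat one period $v\preceq v'$.

Let $E_0$ be its extra side agents and let $y_1,\dots,y_t$ be its extra core agents. Let $G_0$ be $v'$ without $E_0$, pointed arbitrarily. For $i=1,\dots,t$ we construct $G_i$ as follows.

Point $v$ so that the gap in the cell of $y_i$ is the place of $y_i$, and choose the other gaps arbitrarily. Form $v\triangleright G_{i-1}$. Then insert copies of all extra agents of $v'$ except $y_i$ into their items, in the order relative to $v$ prescribed by $v'$. Those that share their gap of $v$ with $y_i$ go to the left or right end of this gap, according to their side of $y_i$ in $v'$. The result is the pointed table $G_i$. In the cell of $y_i$, any place among the core agents of the copy of $G_{i-1}$, including its gap, is now a correct place for $y_i$ with respect to $v'$.

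The original agents $y_1,\dots,y_t$ of $G_0$ are core agents of every $G_i$. We claim:

- **(a)** $G_i$ without $y_{i+1},\dots,y_t$ is valid.
- **(b)** $G_i$ becomes valid when we insert $E_0$ at its attachments and copies of $y_1,\dots,y_i$ at the gaps of their cells, in any order.

For $i=0$, the two words are $v$ and $v'$. For the induction step we use (C) with $v$ modified into $v'$. In (a), the role of $y_i$ in $v'$ is played by the original agent $y_i$, which is not needed in the run for $G_{i-1}$ without $y_i,\dots,y_t$. In (b), it is played by the new copy of $y_i$.

For $i=t$, statement (a) says that $G_t$ is a record, and (b) says that it offers the extra agents of the period. ∎

To *execute* a pointed record, we embed it into $S$ as in this proof and carry out its run. We reach a stage with cores $Z_j^\circ\subseteq M_j$. The parts of $Z_j$ to the left and right of $Z_j^\circ$ are its *bands*.

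Suppose that the record offers $E$, and add the agents of $E$ in their start states. Then we can reach the same configuration, with these agents in their target states. The side agents sit at fixed places in the corresponding bands. The core agents may sit anywhere in the cores $Z_j^\circ$ of their cells, because the agents of $Z_j^\circ$ are idle.

### 3.3 The Exchange Property

We cannot control the places of agents inside a band. The next proof gets around this by repeating the construction until, in some round, the bands do not matter.

**Lemma 3.2.** *Let $w$ be a limit word over $\Sigma$ and let $h,R\ge1$ be ordinary numbers. There are a layout of $w$ and a finite run $\rho$ on its single agents with the following property.*

*Let $\hat w$ arise from $w$ by inserting finitely many letters into holes, each from the alphabet of its hole. Let $d$ be reachable from the configuration $\rho(\hat w)$ that $\rho$ produces from $\hat w$. Cut $\hat w$ into at most $h$ segments, and let the* type *of an agent consist of its segment, its input letter and its state in $d$.*

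*Then there is a finite set of new agents, with at least $R$ of each type that occurs infinitely often and none of any other type. Each new agent has a place in its segment such that the following holds.*

1. *The word $\hat w$ with the letters of the new agents inserted reaches $\rho(\hat w)$ with their states inserted. Only single and new agents take part in this run.*
2. *If a hole $H$ has a cut in its interior, then (1) remains true when new agents whose segments lie in $H$ are moved to arbitrary places in $H$.*

*Proof.* Start with any layout of $w$ and perform $h|\Sigma|$ rounds. In each round, the current holes are the cells, and we move to a stage $S$ as in Section 3.1.

Consider records whose agents carry an additional label from $\{1,\dots,h\}$. They are words over a finite alphabet of quadruples (label, item, start state, target state). Call a set $U$ of quadruples *realizable* if there are labeled records $v\preceq v'$ whose extra agents carry only quadruples from $U$, each at least $R$ times. Fix one such period for every realizable $U$. By Lemma 3.1, we can execute a record that offers each of these periods.

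We end the round by refining the layout so that the cores $Z_j^\circ$ are holes and all agents used so far are single. Let $\rho$ be the run formed by all rounds, and take the final layout.

Now let $\hat w$, $d$ and the segments be given. A round is *bad* for a cut if the cut lies in the interior of one of the bands of that round. A band is not deep for the alphabet of its cell. So after a bad round, the cut lies in the interior of no hole, or of a hole with a strictly smaller alphabet. Each cut therefore has at most $|\Sigma|$ bad rounds. As there are fewer than $h$ cuts, some round is bad for none of them. Fix this round and its stage $S$.

The run on $\hat w$ from $S$ to $d$ defines a limit record $v^*$, which we label by the segments. Let $U$ be the set of quadruples that occur infinitely often in $v^*$. Consider the ordinary labeled records that contain each quadruple outside $U$ exactly as often as $v^*$ does. By Higman's lemma, one of them, say $v$, is a subword of $v^*$. For almost all indices $n$, the pair $v\preceq v^*_n$ shows that $U$ is realizable.

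The new agents are the extra agents of the period fixed for $U$, each assigned to the segment given by its label. Their types are as required.

It remains to place them. A new side agent belongs to a side hole that meets its segment. The band containing this side hole has no cut in its interior, so it lies entirely in that segment. Thus the prescribed place of the agent is in its segment. The segment of a new core agent of cell $j$ meets $Z_j$. It therefore meets $Z_j^\circ$ or contains an entire band adjacent to $Z_j^\circ$. In both cases it has a place inside $Z_j^\circ$ or at its border, and we put the agent there.

For (1), run $\rho$ up to $S$, use the offer, and continue with the remaining rounds. For (2), the hole $H$ cannot lie in a band of our round, so it lies in some $Z_j^\circ$. All new agents whose segments lie in $H$ are then core agents, and these can be placed freely in $Z_j^\circ$. ∎

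## 4 Characterization of $\mathsf{PP}[<]$

We now prove our main result.

**Theorem 4.1.** *For $L\subseteq\Sigma^+$, the following are equivalent.*

1. *$L$ is decided by a protocol.*
2. *$L$ has semi-linear slices and bounded sensitivity.*
3. *Both $L$ and $\Sigma^*\setminus L$ are recognized by partially ordered Parikh automata.*

Sections 4.1 and 4.2 show (1) ⇒ (2). There we fix a protocol $\mathcal P$ deciding $L$ and the number $k$ from Observation 2.2. The implications (2) ⇒ (3) and (3) ⇒ (1) follow in Sections 4.3 and 4.4.

We will need to treat several inputs at once. Let $\mathcal P^m$ be the protocol with state set $Q^m$ whose transitions apply a transition of $\mathcal P$ in one component. We identify a letter $a$ with $(a,\dots,a)$.

Apply Lemma 3.2 to $\mathcal P^m$, and let $w_1,\dots,w_m$ arise from $\hat w$ by deleting finitely many agents from holes. The $i$-th component of $\rho(w_i)$ is reachable from $w_i$ in $\mathcal P$, so it can reach a $\chi(w_i)$-stable configuration $d_i$. We execute these runs in their respective components, leaving deleted agents idle. This yields a configuration $d$ reachable from $\rho(\hat w)$. We always choose the segments so that each lies within one block of every $d_i$.

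**Observation 4.2.** *Let $w_i^+$ be $w_i$ with the letters of the new agents inserted at places permitted by Lemma 3.2. If each new agent is placed in the block of $d_i$ that contains its segment, then $\chi(w_i^+)=\chi(w_i)$.*

Indeed, $w_i^+$ reaches $d_i$ with the new agents inserted. The state of each new agent occurs infinitely often in its block, so this configuration is still $\chi(w_i)$-stable.

### 4.1 Semi-linearity of Slices

We show that slices are periodic away from finitely many hyperplanes. This strategy is in the spirit of Muchnik's criterion [Muc03], which we do not need.

**Lemma 4.3.** *$L$ has semi-linear slices.*

*Proof.* Fix $a_1,\dots,a_r$ and let $f(\mathbf x)=\chi(a_1^{x_1}\cdots a_r^{x_r})$. We show by induction on dimension that $f^{-1}(1)\cap V$ is semi-linear for every rational affine subspace $V$. This is clear if $V$ is a point or has no integer point. Otherwise, let $\mathbf e_1,\dots,\mathbf e_t$ be a basis of the lattice $\Gamma=\mathbb Z^r\cap(V-V)$. A coordinate is *free* if it is not constant on $V$.

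**Claim.** *There are $P\geq1$ and finitely many rational hyperplanes of $V$ such that $f(\mathbf x)=f(\mathbf x+P\mathbf e_i)$ for every $i$ and every $\mathbf x\in V\cap\mathbb N^r$ outside these hyperplanes with $\mathbf x+P\mathbf e_i\in\mathbb N^r$.*

*Proof of the claim.* We may assume that $V\cap\mathbb N^r\neq\varnothing$. Apply Sections 3.1 and 3.2 to $\mathcal P^2$ and a limit word $a_1^{x_1}\cdots a_r^{x_r}$ whose free exponents are infinite and whose other exponents are as in $V$. The factors with free exponents are the cells.

Since the cells are unary, all bands are finite and there are no side holes. The construction thus uses only finitely many agents at the ends of the cells. It applies unchanged to every such limit word. The *size* of a collection of agents is the vector in $\mathbb N^r$ that counts them by their factor.

Let $U$ be a set of triples (item, start state, target state). Consider the periods whose extra agents carry only triples from $U$ and have a total size in $\Gamma$. Let $\Lambda_U\subseteq\Gamma$ be the group generated by these sizes. Choose $P$ such that $P\Gamma\subseteq\Lambda_U$ whenever $\Lambda_U$ has finite index in $\Gamma$. For each such $U$ and each $i$, write $P\mathbf e_i=\mathbf u-\mathbf u'$, where $\mathbf u$ and $\mathbf u'$ are sums of these sizes. By Lemma 3.1, we can execute a record that offers the collections corresponding to all these sums. Let $\rho$ be the whole run so far.

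Suppose that the claim fails for this $P$. There are only countably many rational hyperplanes. Hence there are an $i$ and a limit vector $\mathbf x\in V$, lying on no ordinary rational hyperplane of $V$, with $f(\mathbf x)\ne f(\mathbf x+P\mathbf e_i)$. The free coordinates of $\mathbf x$ are infinite.

Let $\hat{\mathbf x}$ be the componentwise maximum of $\mathbf x$ and $\mathbf x+P\mathbf e_i$. On the word for $\hat{\mathbf x}$, execute $\rho$. Then, as above, run the two components to stable configurations $d_1$ and $d_2$ for $\mathbf x$ and $\mathbf x+P\mathbf e_i$. This defines a limit record $v^*$ of size $\hat{\mathbf x}$. Let $U$ be the set of triples occurring infinitely often in it.

Consider the ordinary records that have size in $V+(\hat{\mathbf x}-\mathbf x)$ and contain each triple outside $U$ exactly as often as $v^*$ does. By Higman's lemma, one of them is a subword of $v^*$. If its size is $\mathbf x_0$, then $\hat{\mathbf x}-\mathbf x_0\in\Lambda_U$. By the choice of $\mathbf x$, the group $\Lambda_U$ has full rank in $\Gamma$.

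So our record offers collections of sizes $\mathbf u$ and $\mathbf u'$ with $P\mathbf e_i=\mathbf u-\mathbf u'$, all of whose triples are in $U$. Take an agent of the first collection, say of cell $j$. The first component of its target occurs infinitely often in the intersection of $Z_j^\circ$ with some block of $d_1$, and we place the agent there. Observation 2.2 gives $f(\mathbf x+\mathbf u)=f(\mathbf x)$. In the same way, the second collection and $d_2$ give $f(\mathbf x+P\mathbf e_i+\mathbf u')=f(\mathbf x+P\mathbf e_i)$. The two left-hand sides coincide, a contradiction. ∎

Add the hyperplanes $x_j=0$ for the free coordinates to those of the claim. Any two integer points of $V$ that are congruent modulo $P\Gamma$ are joined by a path with steps $\pm P\mathbf e_i$ that stays within a fixed distance of the line segment between them. Suppose that two such points of $\mathbb N^r$ lie on the same side of each hyperplane and sufficiently far from it. Then the path stays in $\mathbb N^r$ and avoids all the hyperplanes, so $f$ takes the same value at both points.

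Thus, on the points far from the hyperplanes, $f$ is determined by finitely many linear inequalities and congruences. The remaining integer points lie on finitely many rational hyperplanes of $V$, where the induction hypothesis applies. ∎

### 4.2 Bounded Sensitivity

We begin with a lemma that passes from single rewriting steps to arbitrarily long sequences of steps. It holds for every language.

**Lemma 4.4.** *Let $\leftrightarrow$ be a symmetric, length-preserving relation on words. Suppose that no word has more than $s$ disjoint factors each of which can be replaced by a $\leftrightarrow$-neighbor so that $\chi$ changes.*

*Take any word, any disjoint factors $y_1,\dots,y_n$ of it, and words $y_i'\leftrightarrow^*y_i$. Let $F(T)$ be the value of $\chi$ after replacing $y_i$ by $y_i'$ for all $i\in T$. Then $\mathrm{bs}(F)\le2s^4$.*

*Proof.* Choose chains $y_i=y_{i,0}\leftrightarrow y_{i,1}\leftrightarrow\dots\leftrightarrow y_i'$ and let $|T|>s^2$. For a tuple $\mathbf j=(j_i)_{i\in T}$, let $F_{\mathbf j}$ be the Boolean function on subsets of $T$ obtained by choosing between $y_{i,j_i}$ and $y_{i,j_i+1}$ for each $i\in T$. The other factors stay unchanged.

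Telescoping in every coordinate shows that the coefficient of $T$ in $F$ is the sum of the coefficients of $T$ in all $F_{\mathbf j}$. Each $F_{\mathbf j}$ has sensitivity at most $s$, so these coefficients vanish by Theorem 2.4. Hence $\deg(F)\le s^2$, and Theorem 2.4 gives the bound. ∎

For each non-empty $A\subseteq\Sigma$, fix a word $z_A$ that lists every letter of $A$ once. An *$N$-guarded swap* replaces a factor $z_A^N\,t\,ab$ by $z_A^N\,t\,ba$, or a factor $ab\,t\,z_A^N$ by $ba\,t\,z_A^N$. Here $a,b\in A$, $t\in A^*$ and $|t|<|A|$. We call this factor the *window* of the swap.

**Lemma 4.5.** *There are $N$ and $s$ such that no word has more than $s$ disjoint windows of $N$-guarded swaps that change $\chi$.*

*Proof.* Otherwise there is a limit word $w$ with infinitely many such windows for an infinite $N$. Let $n=|\Sigma|+1$, and apply Lemma 3.2 to $\mathcal P^2$ with $h=2k+2$ and $R=n$. Put $w_1=w$ and choose the stable configuration $d_1$.

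All but finitely many windows lie within one hole and within one block of $d_1$. Fix such a window. As the other case is symmetric, let it be $z^Nt\,ab$ with $z=z_A$. Let $w_2$ be the result of the swap, and let $\hat w$ have $z^Nt\,aba$ in place of the window. Both $w_1$ and $w_2$ arise from $\hat w$ by deleting one agent.

Choose $d_2$. Cut $\hat w$ at the block boundaries of $d_1$ and $d_2$, at both ends of the window, and after $z^N$. Let $Y$ be the last infinite segment inside $z^N$. It contains every letter of $A$ infinitely often, so it receives at least $n$ new agents with each letter of $A$. The later segments of the window receive none.

Arrange some of the new agents of $Y$ into $z^n$, and put them between two copies of $z$ inside $Y$. Put the other new agents of $Y$ at its left end. Let $z^{N'}t\,aba$ be the part of the window to the right of the inserted $z^n$. By Observation 4.2 we get a word $w_2^+$ with $\chi(w_2^+)=\chi(w_2)$, in which the corresponding part, including $z^n$, reads $z^{N'+n}t\,ba$.

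Since $tab\preceq z^n$, we have
$$z^{N'}t\,ab\;\preceq\;z^{N'+n}t\,ba,$$
and the missing letters are, with multiplicity, those of $z^n$. So we can move these new agents inside the window such that their insertion into $w_1$ gives $w_1^+=w_2^+$. This move is permitted by Lemma 3.2(2), and it keeps the agents in their block of $d_1$. Hence $\chi(w_1)=\chi(w_1^+)=\chi(w_2)$, a contradiction. ∎

To remove the guards, we insert long words $z_A^R$ and let them travel to the critical positions.

**Lemma 4.6.** *$L$ has bounded sensitivity.*

*Proof.* Take $N$ and $s$ from Lemma 4.5, and put $K=2s^4+1$. Suppose that the sensitivity is unbounded. Then some limit word $w$ has infinitely many disjoint pairs of adjacent positions whose swap changes $\chi$. We call these pairs *sites*. Apply Lemma 3.2 to $\mathcal P^{K+1}$ with $R=2N+1$ and $h=(K+1)k+3K$.

Among the factors that lie inside a hole and contain infinitely many sites, choose one whose alphabet $A$ is minimal. Every subfactor with infinitely many sites splits into any finite number of such subfactors, each with alphabet $A$. It therefore contains every letter of $A$ infinitely often. Inside the chosen factor, pick $K$ disjoint *regions*, each containing infinitely many sites and ending with a site.

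Let $w_i$, for $i\le K$, be $w$ with the last site of region $i$ swapped, and let $w_{K+1}=w$. Obtain $\hat w$ by replacing each of these $K$ sites $ab$ with $aba$. Cut $\hat w$ at the block boundaries of all $d_i$, at the start of each region, and on both sides of each of the $K$ factors $aba$.

Every region contains a segment with infinitely many sites. This segment receives at least $R$ new agents with each letter of $A$, and by Lemma 3.2(2) we may arrange some of them into a factor $z_A^{2N+1}$. All new letters in the regions belong to $A$, and none is placed inside one of the factors $aba$. We use the same placement for all $w_i$.

By Observation 4.2, we obtain a word $w^+=w_{K+1}^+$ with $K$ disjoint factors of the form
$$z_A^{2N+1}\,y\,ab,\qquad y\in A^*,\ a,b\in A,$$
such that swapping the final $ab$ in any one of them changes $\chi$. Passing to a suitable index, we may assume that $w^+$ is an ordinary word.

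A letter of $A$ can be moved through $z_A^{2N+1}$ by $N$-guarded swaps, since at every step at least $N$ complete copies of $z_A$ lie on one side. So, using only guarded swaps within the factor, we can move $z_A^{2N+1}$ across $y$, swap $ab$, and move it back.

Let $\leftrightarrow$ relate words that differ by one $N$-guarded swap. Lemmas 4.5 and 4.4 now give $K\le2s^4$, a contradiction. ∎

### 4.3 From Bounded Sensitivity to Parikh Automata

The next lemma shows the implication (2) ⇒ (3).

**Lemma 4.7.** *If $L$ has semi-linear slices and bounded sensitivity, then $L$ and its complement are recognized by poPA.*

*Proof.* Let $s\ge1$ bound the number of critical positions, and put $B=2s^4$ and $N=4B^3+1$. We use Lemma 4.4 with swaps of adjacent letters as $\leftrightarrow$, so that $\leftrightarrow^*$ allows arbitrary permutations of a factor.

**Claim.** *Every word $w$ has a factorization into $N$ possibly empty factors such that permuting letters inside the factors never changes $\chi$.*

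*Proof of the claim.* Consider the sets of at most $B$ disjoint intervals of positions such that permuting the letters inside these intervals can change $\chi(w)$. Let $\mathcal F$ be the family of their unions. By Lemma 4.4, $\mathcal F$ has no $B+1$ pairwise disjoint members. By Theorem 2.5, at most $2B^3$ points meet all members, and we may round these points to positions. Make each of these positions a factor of length one. Together with the parts in between, this gives at most $N$ factors.

Suppose that some permutations inside the factors change $\chi$. Choose a minimal set $T$ of factors whose permutations already do so. In the word where exactly these are permuted, undoing any single one changes $\chi$. Hence $|T|\le B$ by Lemma 4.4. No factor in $T$ has length one, so their union is a member of $\mathcal F$ that avoids all chosen positions, a contradiction. ∎

For $b\in\{0,1\}$, let $C_b$ be the set of tuples $(\mathbf p_1,\dots,\mathbf p_N)$ such that $\chi(u_1\cdots u_N)=b$ whenever $\Psi(u_i)=\mathbf p_i$ for all $i$. By the claim,
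$$\chi^{-1}(b)=\{u_1\cdots u_N\mid(\Psi(u_1),\dots,\Psi(u_N))\in C_b\}.$$

By Observation 2.1, it remains to show that $C_b$ is semi-linear. A tuple is outside $C_b$ if and only if some word $u_1\cdots u_N$ with these letter counts has value $1-b$. Apply the claim to such a word. Its factorization cuts each $u_i$ into at most $N$ pieces, and sorting every piece does not change $\chi$.

Hence, for $\Sigma=\{a_1,\dots,a_\ell\}$, it suffices to consider words $u_i\in(a_1^*\cdots a_\ell^*)^N$. As $L$ has semi-linear slices, the existence of suitable exponents is expressible in Presburger arithmetic. ∎

### 4.4 From Parikh Automata to Protocols

Finally, we show the implication (3) ⇒ (1).

**Lemma 4.8.** *If $L$ and its complement are recognized by poPA, then $L$ is decided by a protocol.*

*Proof.* Let the semi-linear sets $C_1$ and $C_0$ describe $L$ and its complement as in Observation 2.1, with the same $N$. They are disjoint. Let $\mathcal P_1$ and $\mathcal P_0$ be the protocols of Theorem 2.3 for these sets, with field values in $\{1,\dots,N\}\times\Sigma$.

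An agent in an input state $a$ has output $\chi(a)$, which settles populations of size one. On meeting another agent, it may be initialized. It then stores $a$, the label $1$, and the initial states of $\mathcal P_0$ and $\mathcal P_1$, and its output is that of $\mathcal P_1$. Two initialized agents may do one of the following:

- perform a transition of $\mathcal P_0$ or $\mathcal P_1$;
- exchange their labels, if the left agent has the larger label;
- change their labels arbitrarily, if one of them has output $0$ in both $\mathcal P_0$ and $\mathcal P_1$.

From any configuration reachable from $w$, initialize all agents, sort the labels, and let $\mathcal P_0$ and $\mathcal P_1$ stabilize. The labels describe a factorization of $w$. If its count vector lies in some $C_b$, then $b=\chi(w)$, no label can change any more, and the configuration is $\chi(w)$-stable.

Otherwise all agents have output $0$ in both protocols. Use one fixed agent to relabel all others, and relabel this agent last. In this way we install a factorization whose count vector lies in $C_{\chi(w)}$. Stabilizing again leads to the first case. ∎

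This completes the proof of Theorem 4.1.

### 4.5 Consequences

The word $(pc)^n$ has at least $n$ critical positions for the producer-consumer language of the introduction. So this language is not in $\mathsf{PP}[<]$, and neither is the regular language $(ab)^+$. More generally, we obtain the following.

**Corollary 4.9.** *Every language in $\mathsf{PP}[<]$ is decidable in logarithmic space. A language closed under permuting letters is in $\mathsf{PP}[<]$ if and only if its set of letter counts is semi-linear.*

*Proof.* For the first statement, try all factorizations in Observation 2.1 and evaluate a fixed quantifier-free Presburger formula. For the second, such a language has no critical positions, and its slices are semi-linear exactly if its set of letter counts is. ∎

Thus an order on the agents does not help with properties that do not themselves depend on the order.

**Corollary 4.10.** *A regular language $L\subseteq\Sigma^+$ is in $\mathsf{PP}[<]$ if and only if it has bounded sensitivity. Given a finite automaton for $L$, this is decidable.*

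*Proof.* Regular languages have semi-linear slices. The words with some positions marked, all of them critical, form a regular language. An automaton for it can be computed, since being critical is definable in monadic second-order logic. The number of marks is unbounded if and only if the trimmed automaton has a cycle that reads a marked letter. ∎

## 5 Conclusion and Future Work

We have shown that population protocols on ordered agents decide exactly the languages that are recognized, along with their complements, by partially ordered Parikh automata. This extends the semi-linearity theorem from multisets to words. The main tool is an exchange property that lets us add finitely many agents and move some of them without affecting the outcome.

Our proof of the upper bound is not effective. It remains open whether the two Parikh automata can be computed from a protocol that is promised to decide a language, and how large they must be. It would also be interesting to know whether the exchange property extends to agents arranged in a tree, or to agents carrying ordered data values that may repeat.
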